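\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Bounded and Unbounded Self-Motion of Redundant Robots under Operational Space Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Operational space control makes the task error of a redundant robot decay exponentially and damps the remaining joint motion. Whether that motion stays bounded during tracking has been a long-standing question. We show that the answer depends on the degree of redundancy. With one redundant joint, any positive damping gives global boundedness along every singularity-free task of bounded velocity and acceleration. With two, this fails for every planar four-link arm: for any damping gain there is a singularity-free periodic task that is tracked exactly while the joint velocities grow exponentially. We also give a boundedness criterion for arbitrary redundancy, prove that it is exact on negatively curved self-motion surfaces, and exhibit an arm with such surfaces.
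\end{abstract}

\section{Introduction}
A robot is redundant when it has more joints than its task has coordinates. The joint motions that leave the task unchanged are called \emph{self-motions}, and the dimension $d$ of the space they span is the degree of redundancy. Khatib's operational space controller~\cite{Khatib} is the standard torque-level law for such robots, and it underlies the prioritized control of humanoids~\cite{Sentis}. It makes the task error obey a stable linear equation, and it applies damping and a posture torque in the null space of the task.

The linear equation gives no information about the self-motion. A moving task does work on the self-motion at a rate quadratic in the self-motion speed, which is the same order as the dissipation. This paper decides whether null-space damping is enough to keep the joint velocities bounded when the model is exact and the task avoids all kinematic singularities. We prove the following.
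\begin{itemize}
\item For $d=1$, as for a seven-joint arm controlling the pose of its hand, every positive damping gives global boundedness, however fast the task is (Corollary~\ref{cor:one}).
\item For $d=2$ no gain suffices for all tasks. This holds for \emph{every} planar four-link arm, whatever its lengths and masses (Theorem~\ref{thm:arm}). Examples for each $d>2$ follow.
\item For any $d$, the self-motion is bounded if an exponent $\lambda$, computed from the geodesics of the self-motion manifolds, is negative (Theorem~\ref{thm:upper}). For periodic tasks with negatively curved self-motion surfaces, $\lambda>0$ implies unboundedness (Theorem~\ref{thm:exact}). The critical gain is then a geometric length of the task path divided by its period.
\item A balanced four-link arm has negatively curved self-motion surfaces (Theorem~\ref{thm:curv}). With its tip pinned, it is an Anosov linkage all of whose parameters are explicit.
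\end{itemize}

\subsection{Comparison with Related Work}
Runaway self-motion was observed for torque-minimizing schemes in~\cite{Hollerbach}, and self-motion was identified with the zero dynamics in~\cite{DeLuca}. The analyses in~\cite{Maciejewski,ONeilChen,ONeil} explain such divergence through the instantaneous growth rate of the self-motion, in terms of small singular values of the Jacobian or of terms quadratic in the self-motion velocity. Our equation (\ref{eq:polar}) for the speed is a balance of this kind. Its growth coefficient changes sign along a solution, however, and we need to determine its net effect over arbitrarily many cycles of the task.

The absence of a general stability analysis of the null-space dynamics is recorded in~\cite{Nakanishi,Peters}. The closest positive result~\cite{DOP} proves asymptotic stability for regulation with a passivity-based variant of the law. Tracking results such as~\cite{Hsu,DO} concern other controllers, which contain additional compensation terms. We treat tracking with the unmodified law.

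Our instability is a form of Fermi acceleration. The idea of gaining energy by alternating between two periodic orbits of a frozen system is due to Gelfreich and Turaev~\cite{GT}. They assume hyperbolic orbits with transverse heteroclinic connections. Clarke~\cite{Clarke} constructs moving surfaces with accelerating geodesics, starting from a transverse homoclinic orbit and designing the deformation. Here the deformation is dictated by the arm, damping is present, and we have no transversality for general masses. Theorem~\ref{thm:arm} needs no hyperbolicity or genericity. It uses constrained action minimization in the tradition of~\cite{Mather,Bessi}. The upper bound uses first-order averaging, and the exactness proof uses unstable curves, a standard tool for averaging over hyperbolic flows (see~\cite{Kifer}).

Anosov linkages were constructed in~\cite{Hunt,Kourganoff}, in both cases for an unspecified small value of a length or a mass. The five-bar linkage studied in~\cite{MP} has curvature of both signs. We know of no earlier Anosov linkage with all lengths and masses specified.

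\subsection{Organization}
Section~\ref{sec:model} gives the model and the known results that we use. Section~\ref{sec:law} introduces the control law and proves boundedness. Section~\ref{sec:unbounded} constructs unbounded solutions, and Section~\ref{sec:exact} treats the exact threshold and the balanced arm. Section~\ref{sec:ext} covers related tasks and control laws.

\section{Modeling and Averaging Tools for Redundant Robots}\label{sec:model}
\subsection{Redundant Lagrangian Systems}
We consider a fully actuated robot with $n$ revolute joints and no joint limits,
\begin{equation}\label{eq:robot}
M(q)\ddot q+C(q,\dot q)\dot q+g(q)=\tau,\qquad q\in\Tor^n,
\end{equation}
and a task $x=f(q)\in\R^m$ with Jacobian $J$ and $d=n-m\ge1$. All data are smooth, $M$ is positive definite, and $C$ is formed from the Christoffel symbols. For joint velocities we write $\langle u,v\rangle=u^TMv$ and $|v|^2=\langle v,v\rangle$. The Levi-Civita derivative is $\nabla_uv=\partial_uv+M^{-1}C(q,u)v$. Along a curve $\frac{d}{dt}|v|^2=2\langle v,\nabla_tv\rangle$, which is the skew-symmetry of $\dot M-2C$~\cite{SlotineLi}.

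A \emph{self-motion manifold} is a connected component $\Sigma$ of $f^{-1}(x)$, where $x$ is a regular value of $f$. It is a closed $d$-manifold with the metric induced by $M$, and $S\Sigma$ denotes its unit tangent bundle. By Ehresmann's theorem, $f$ is a locally trivial fibration over its regular values. The self-motion manifolds over a compact set of regular values therefore form a compact family.

\begin{definition}
A \emph{task motion} is a smooth curve $x(t)$, $t\ge0$, in a compact set of regular values, with bounded $\dot x$ and $\ddot x$, together with a continuous choice of self-motion manifold $\Sigma(t)\subset f^{-1}(x(t))$. It is $T$-periodic if $x$ and $\Sigma$ are.
\end{definition}
If $x$ is periodic, then $\Sigma$ is periodic with a multiple of its period. Throughout, $c$ denotes positive constants that may change from line to line.

\subsection{Time Averages and Negative Curvature}
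\begin{theorem}[Maximal averages~\cite{Jenkinson}]\label{thm:erg}
Let $\Phi_s$ be a continuous flow on a compact metric space, let $h$ be continuous, and put $h_L=L^{-1}\int_0^Lh\circ\Phi_s\,ds$. As $L\to\infty$, $\max h_L$ converges to $\inf_{L>0}\max h_L$. This number is the largest integral of $h$ against an invariant probability measure, and it equals $\lim_{L\to\infty}h_L(\xi)$ for some point $\xi$.
\end{theorem}

\begin{theorem}[Negative curvature~\cite{Anosov,KH}]\label{thm:anosov}
On a closed connected surface $\Sigma$ of negative curvature, the geodesic flow with generator $X$ has an invariant splitting $T(S\Sigma)=E^u\oplus\R X\oplus E^s$. It expands $E^u$ and contracts $E^s$ exponentially. In a compact smooth family of such surfaces, the splitting is continuous and the estimates are uniform. The points whose orbits are forward asymptotic to a given orbit, up to a time shift, form a dense leaf of a continuous foliation tangent to $\R X\oplus E^s$.
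\end{theorem}
In particular, every arc tangent to $E^u$ has an interior point whose orbit is forward asymptotic to any prescribed orbit.

\section{Control Law and Its Boundedness}\label{sec:law}
\subsection{Operational Space Control}
Put $\Lambda=(JM^{-1}J^T)^{-1}$, $\bar J=M^{-1}J^T\Lambda$ and $N=I-\bar JJ$. Thus $N$ is the $M$-orthogonal projection onto $\ker J$. The operational space controller is
\begin{align}
\tau&=g+J^T\big(\Lambda a+\mu(q,\dot q)\big)+N^T\big(b(q)-D(q)\dot q\big),\label{eq:law}\\
\mu(q,\dot q)&=\Lambda\big(JM^{-1}C\dot q-\dot J\dot q\big),\qquad
a=\ddot x_d-K_d(\dot x-\dot x_d)-K_p(x-x_d).\nonumber
\end{align}
Here $x_d$ is the desired task motion, $K_p$ and $K_d$ are symmetric positive definite, $b$ is a posture torque, and $D$ is a damping matrix. The choice in~\cite{Khatib} is $D=kM$ with a scalar gain $k$.

Since $M^{-1}N^T=NM^{-1}$, $JN=0$ and $N\bar J=0$, the closed loop is equivalent to $\ddot x=a$ together with
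\begin{equation}\label{eq:null}
N\nabla_t\dot q=NM^{-1}(b-D\dot q).
\end{equation}
The first equation determines $x(t)$, and $x-x_d$ decays exponentially. We consider the initial task errors for which $x(t)$ avoids the critical values of $f$; these include all small errors. We say that a solution of (\ref{eq:null}) \emph{executes} a task motion if $q(t)\in\Sigma(t)$. Its initial posture in $\Sigma(0)$ and its initial self-motion velocity are arbitrary.

\subsection{Self-Motion Equations}
Write $w=\dot x$ and $\dot q=v+\bar Jw$, where $v=N\dot q$. Differentiating $v=Nv$ and using (\ref{eq:null}) gives
\begin{equation}\label{eq:v}
\nabla_tv=(\nabla_{\dot q}N)v-N(\nabla_{\dot q}\bar J)w+NM^{-1}(b-D\dot q).
\end{equation}
The right side is a polynomial of degree two in $v$. Its first term is orthogonal to $\ker J$, and its quadratic part gives the geodesic equation of the self-motion manifold. Put $\rho=|v|$, $u=v/\rho$ and $\xi=(q,u)$. For $\rho>0$ we obtain
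\begin{equation}\label{eq:polar}
\dot\xi=\rho X(\xi)+Y(\xi,w,1/\rho),\qquad \dot\rho=\rho\,h(\xi,w)+\tilde h(\xi,w).
\end{equation}
Here $X$ generates the geodesic flows $\Phi_s$ of the self-motion manifolds, $Y$ and $\tilde h$ are smooth, $Y$ is affine in $1/\rho$, and
\begin{equation}\label{eq:h}
h(\xi,w)=-\langle u,(\nabla_u\bar J)w\rangle-u^TDu=w^T\mu(q,u)-u^TDu .
\end{equation}
The last equality follows by differentiating $\langle u,\bar Jw\rangle=0$ and $Ju=0$ along a curve in $\Sigma$ with velocity $u$. Along a task motion,
\begin{equation}\label{eq:gronwall}
|\dot\rho|\le c(1+\rho),
\end{equation}
so solutions exist for all $t\ge0$.

\begin{lemma}\label{lem:var}
Let $\Gamma(t)\subset\Sigma(t)$ be a smooth family of closed geodesics, with length $|\Gamma(t)|$ and unit tangent $u$. The average of $w^T\mu(q,u)$ over $\Gamma(t)$ is $-\frac{d}{dt}\log|\Gamma(t)|$.
\end{lemma}
\begin{IEEEproof}
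The variation field of the family is $\bar Jw$ plus a field tangent to $\Sigma(t)$. The latter does not change the length of a closed geodesic to first order. Hence $\frac{d}{dt}|\Gamma|=\oint\langle u,(\nabla_u\bar J)w\rangle\,ds$, and (\ref{eq:h}) applies.
\end{IEEEproof}

\subsection{Boundedness Analysis}
At high speed, $\xi$ follows a long geodesic before the task moves appreciably. We therefore average $h$ along $\Phi_s$ with $w$ frozen, and define
\begin{equation}\label{eq:lambda}
\sigma_L(t)=\max_{\xi\in S\Sigma(t)}h_L(\xi,\dot x(t)),\qquad
\sigma=\inf_{L>0}\sigma_L,\qquad
\lambda=\inf_{L>0}\ \limsup_{t\to\infty}\ \sup_{s\ge0}\frac1t\int_s^{s+t}\sigma_L .
\end{equation}
The functions $\sigma_L$ are continuous and uniformly bounded, so $\sigma$ is bounded and upper semicontinuous. For a $T$-periodic task, Theorem~\ref{thm:erg} and dominated convergence give $\lambda=T^{-1}\int_0^T\sigma$. A decaying task error changes each $\sigma_L(t)$ by $o(1)$, so $\lambda$ can be computed along $x_d$.

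\begin{theorem}\label{thm:upper}
For every task motion and every $\alpha>\lambda$ there is a constant $c$ such that all solutions executing it satisfy
\[
\rho(t)\le c\big[1+e^{\alpha t}(1+\rho(0))\big].
\]
If $\lambda<0$, the joint velocities and torques are thus bounded, with an ultimate bound independent of the initial posture and self-motion velocity.
\end{theorem}
\begin{IEEEproof}
Choose $L$, $\delta>0$ and $c_1$ such that $\int_s^t\sigma_L\le(\alpha-\delta)(t-s)+c_1$ for all $0\le s\le t$. Define
\[
\psi(\xi,w)=\int_0^L(1-s/L)\,h(\Phi_s\xi,w)\,ds,\qquad V=\log\rho+\psi/\rho .
\]
Integration by parts gives $X\psi=h_L-h$. The function $\psi$ and its derivatives are bounded along the task motion, as is $\dot w$. For $\rho\ge1$, equation (\ref{eq:polar}) therefore yields
\[
\dot V=h+X\psi+O(1/\rho)\le\sigma_L(t)+c_2/\rho .
\]
Put $\rho_*=\max(1,c_2/\delta)$. Since $V-\log\rho$ is bounded for $\rho\ge1$, we have $\rho(t)\le ce^{\alpha(t-s)}\rho(s)$ whenever $\rho\ge\rho_*$ on $[s,t]$. If $\rho(t)>\rho_*$, take the smallest such $s\ge0$. Then $s=0$ or $\rho(s)=\rho_*$, and the bound follows.
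\end{IEEEproof}

\begin{corollary}\label{cor:one}
If $d=1$ and $D\ge kM$ with $k>0$, then $\lambda\le-k$ for every task motion. Hence all solutions executing a task motion are bounded.
\end{corollary}
\begin{IEEEproof}
The circle $\Sigma(t)$ is itself a closed geodesic, and its length stays between two positive constants. By Lemma~\ref{lem:var},
\[
\sigma_L(t)\le-\tfrac{d}{dt}\log|\Sigma(t)|-k+c/L .
\]
The integrals of the first term over all intervals are uniformly bounded. Let $L\to\infty$.
\end{IEEEproof}

\begin{remark}\label{rem:P}
Let $\sigma^0$ be the function $\sigma$ for $D=0$. For a $T$-periodic task and $D=kM$,
\begin{equation}\label{eq:P}
\lambda=\mathcal P/T-k,\qquad \mathcal P=\int_0^T\sigma^0(t)\,dt .
\end{equation}
Since $\sigma^0$ is positively homogeneous in $\dot x$, the number $\mathcal P$ depends on the oriented path and not on its timing. Every gain $k>\mathcal P/T$ gives boundedness, for any $d$ and any posture torque.
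\end{remark}

\section{Unbounded Self-Motion with Two Redundant Joints}\label{sec:unbounded}
\subsection{Challenges with a General Inertia Matrix}
By Lemma~\ref{lem:var}, a fast self-motion gains speed when the closed geodesic that it follows becomes shorter. For $d=1$ the gain is lost again when the task returns. For $d\ge2$ the robot may follow one geodesic on the way out and another on the way back. No input is available to make it switch, so a single initial condition must produce infinitely many correctly timed switches. We prescribe how often the solution winds in each phase, and show that action minimization then produces the right timing.

In this section $D=kM$ with $k\ge0$, and $b=-\partial U/\partial q$ for a smooth potential $U$ on $\Tor^n$. Then (\ref{eq:null}) is the Euler--Lagrange equation of the action
\begin{equation}\label{eq:action}
\int e^{kt}\big(\tfrac12|\dot q|^2-U(q)\big)\,dt\qquad\text{subject to }q(t)\in\Sigma(t).
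\end{equation}

\subsection{Action Estimates on a Covering Space}\label{sec:cover}
Let $\chi(r)$, $r_0\le r\le r_1$, be a smooth arc of regular values. Let $\Theta_r$ be a smooth family of diffeomorphisms from a fixed manifold $\Sigma$ onto self-motion manifolds over $\chi(r)$, and let $|\cdot|_r$ be the pulled-back metrics. Assume that $\Sigma$ contains two disjoint closed connected two-sided hypersurfaces $B_1,B_2$ whose union has connected complement. Fix a positive crossing direction for each.

Cut $\Sigma$ along $B_1$ and $B_2$, and glue copies of the result in the pattern of the four-regular tree. This gives a covering space $\hat\Sigma$. We call each lift of $B_i$ a \emph{wall of type $i$}. Walls are compact and connected. A \emph{chain} $\W_0,\W_1,\dots$ is obtained by repeatedly leaving the current copy through a wall in the positive direction, with the types chosen freely. Each wall of a chain separates $\hat\Sigma$ into a part \emph{before} it, containing the earlier walls, and a part \emph{beyond} it, containing the later ones.

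In a chain of constant type $i$, let $\delta_i(\nu)$ be the distance from $\W_0$ to $\W_\nu$ for $|\cdot|_r$. Walls separate and have bounded intrinsic diameter, so
\[
\delta_i(\nu)+\delta_i(\nu')\le\delta_i(\nu+\nu')\le\delta_i(\nu)+\delta_i(\nu')+c .
\]
Hence $\ell_i(r)=\lim_\nu\delta_i(\nu)/\nu$ exists, is positive, and satisfies
\begin{equation}\label{eq:stable}
\nu\ell_i(r)-c\le\delta_i(\nu)\le\nu\ell_i(r).
\end{equation}
Comparing the metrics shows that $\log\ell_i$ is Lipschitz in $r$. Define the gain per cycle
\[
G=\frac{\ell_1(r_1)\,\ell_2(r_0)}{\ell_2(r_1)\,\ell_1(r_0)} .
\]

Fix $T>0$ and $0<\Delta<T/4$, and put $s_j=jT/2$ and $I_j=[s_j-\Delta,s_j+\Delta]$. The task is $x_d(t)=\chi(r(t))$, where $r(t)\in[r_0,r_1]$ is smooth and $T$-periodic, equals $r_0$ on $I_j$ for even $j$, and equals $r_1$ on $I_j$ for odd $j$. We write $q=\Theta_{r(t)}(y)$, lift $y$ to $\hat\Sigma$, and put
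\[
E_i(s,s')=\int_s^{s'}e^{-kt}\,\ell_i(r(t))^{-2}\,dt .
\]

\begin{lemma}\label{lem:action}
Let $\W_0,\dots,\W_\nu$ be a chain whose walls, except possibly the first, have type $i$. Let $\nu$ be large and $|s'-s-T/2|\le2\Delta$. Every curve from $\W_0$ at time $s$ to $\W_\nu$ at time $s'$ has action at least
\[
(1-c\nu^{-1/2})\,\frac{\nu^2}{2E_i(s,s')} .
\]
Any prescribed endpoints on these two walls are joined by a curve that stays between the walls and whose action is at most the same expression with the factor $1+c\nu^{-1/2}$. The constant is independent of $\nu$, $s$, $s'$ and the endpoints.
\end{lemma}
\begin{IEEEproof}
Write $\|\dot y\|=|\dot y|_{r(t)}$. We have $\frac12|\dot q|^2-U=\frac12\|\dot y\|^2+O(\nu^{-1}\|\dot y\|^2+\nu)$, and $E_i(s,s')$ is comparable to $e^{-ks}$. It therefore suffices to treat $\frac12\int e^{kt}\|\dot y\|^2$. Divide $[s,s']$ into $\lceil\sqrt\nu\rceil$ equal parts. On each part, the metric, $\ell_i$ and $e^{kt}$ are constant up to factors $1+O(\nu^{-1/2})$.

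For the lower bound, follow the largest index of a wall reached so far. If it increases by $p$ on one part, then (\ref{eq:stable}) shows that the curve has length at least $p\ell_i-c$ there, in the frozen metric. Summing over the parts gives
\[
\int_s^{s'}\frac{\|\dot y\|}{\ell_i(r(t))}\,dt\ge\nu-c\sqrt\nu .
\]
By the Cauchy--Schwarz inequality, the square of the left side is at most $E_i(s,s')\int e^{kt}\|\dot y\|^2$.

For the upper bound, put $p(t)=\nu E_i(s,t)/E_i(s,s')$. At each division time choose a point of $\W_{\lfloor p(t)\rfloor}$, using the prescribed endpoints at $s$ and $s'$. Join consecutive points by a shortest path between their walls, completed by paths of bounded length in the walls. These paths stay between the walls. Traverse each at constant speed in the frozen metric. On each part $p$ increases by an amount comparable to $\sqrt\nu$, so $\|\dot y\|=(1+O(\nu^{-1/2}))\ell_i\dot p$. Finally, $\int e^{kt}\ell_i^2\dot p^2=\nu^2/E_i(s,s')$.
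\end{IEEEproof}

\subsection{Construction of Exponentially Growing Solutions}
\begin{theorem}\label{thm:pump}
In the setting of Section~\ref{sec:cover}, suppose $G>e^{kT}$. Then the closed loop has a solution with $x\equiv x_d$ and
\[
\rho(t)\ge c\,\exp\big[(T^{-1}\log G-k)\,t\big],\qquad t\ge0 .
\]
\end{theorem}
\begin{IEEEproof}
\emph{Step 1: The itinerary.} Phase $j\ge0$ uses walls of type $2$ if $j$ is even and of type $1$ if $j$ is odd. Write $L_j(t)$ and $F_j(s,s')$ for $\ell_i(r(t))$ and $E_i(s,s')$ with this type $i$, and put $F_j^0=F_j(s_j,s_{j+1})$. For a large number $P_0$ define
\begin{equation}\label{eq:match}
\frac{P_j}{L_j(s_j)}=\frac{P_{j-1}}{L_{j-1}(s_j)},\qquad \nu_j=\lceil P_jF_j^0\rceil .
\end{equation}
Then $P_{j+2}=GP_j$, so $\nu_j$ is comparable to $P_0(Ge^{-kT})^{j/2}$. In particular, $\sum_j\nu_j^{-1/4}\to0$ as $P_0\to\infty$. Form a chain that starts with a wall $\V_0$ and continues with $\nu_j$ walls in phase $j$. Let $\V_{j+1}$ be the last wall of phase $j$.

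Fix an integer $K$, and fix endpoints $y(0)\in\V_0$ and $y(s_K)\in\V_K$. Minimize the action over $H^1$ curves such that, for $0<j<K$,
\begin{equation}\label{eq:constraint}
y(s_j-\Delta)\text{ is on or before }\V_j,\qquad y(s_j+\Delta)\text{ is on or beyond }\V_j .
\end{equation}
Such curves exist by Lemma~\ref{lem:action}. The constraints are closed under uniform convergence, $\hat\Sigma$ is complete, and the Lagrangian is uniformly convex and quadratic in $\dot y$. The direct method therefore gives a minimizer. Choose \emph{any} times $t_j\in I_j$ with $y(t_j)\in\V_j$, taking $t_0=0$ and $t_K=s_K$. We shall show that $t_j$ is interior to $I_j$. All constants below are independent of $j$, $K$ and $P_0$.

\emph{Step 2: Varying one crossing time.} For $0<j<K$ and $t\in I_j$, put
\[
\Psi_j(t)=\frac{\nu_{j-1}^2}{F_{j-1}(t_{j-1},t)}+\frac{\nu_j^2}{F_j(t,t_{j+1})} .
\]
Replace $y$ on $[t_{j-1},t_{j+1}]$ by two curves from Lemma~\ref{lem:action} that meet on $\V_j$ at time $t$. They stay between their walls, so (\ref{eq:constraint}) still holds. Minimality gives
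\begin{equation}\label{eq:almost}
\log\Psi_j(t_j)\le\log\Psi_j(t)+c\nu_j^{-1/2},\qquad t\in I_j .
\end{equation}
Define $\eta_j$ by $F_j(t_j,t_{j+1})=(1+\eta_j)F_j^0$. The numbers $1+\eta_j$ lie between two positive constants. Since $r$ is constant on $I_j$, the function $\log\Psi_j$ is smooth there, with bounded second derivative. By (\ref{eq:match}),
\[
(\log\Psi_j)'(t_j)=\frac{e^{-kt_j}P_j^2}{L_j(s_j)^2\,\Psi_j(t_j)}
\Big[(1+\eta_j)^{-2}-(1+\eta_{j-1})^{-2}+O(\nu_j^{-1})\Big],
\]
and the prefactor lies between two positive constants. If $t_j\ge s_j$, take $t=t_j-\nu_j^{-1/4}$ in (\ref{eq:almost}). Taylor's formula gives $(\log\Psi_j)'(t_j)\le c\nu_j^{-1/4}$. The case $t_j\le s_j$ is symmetric. Thus, for a fixed constant $c_0$,
\begin{equation}\label{eq:sign}
t_j\ge s_j\ \Rightarrow\ \eta_j\ge\eta_{j-1}-c_0\nu_j^{-1/4},\qquad
t_j\le s_j\ \Rightarrow\ \eta_j\le\eta_{j-1}+c_0\nu_j^{-1/4}.
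\end{equation}

\emph{Step 3: The constraints are inactive.} Put $\theta_j=\int_{s_j}^{t_j}e^{-kt}dt$ and $\varepsilon=c_0\sum_j\nu_j^{-1/4}$. By the definition of $\eta_j$,
\begin{equation}\label{eq:theta}
\eta_jF_j^0=\frac{\theta_{j+1}}{L_j(s_{j+1})^2}-\frac{\theta_j}{L_j(s_j)^2} .
\end{equation}
We claim that $\theta_j\ge0$ implies $\eta_{j-1}\le\varepsilon$ for $0<j<K$. Otherwise (\ref{eq:sign}) gives $\eta_j>0$, and (\ref{eq:theta}) gives $\theta_{j+1}>0$. The losses in (\ref{eq:sign}) sum to at most $\varepsilon$, so the argument repeats until it gives $\theta_K>0$. This contradicts $t_K=s_K$.

For $\omega_j=e^{ks_j}\max(\theta_j,0)$, the claim and (\ref{eq:theta}) give
\[
\omega_j\le\kappa_j\omega_{j-1}+c\varepsilon,\qquad
\kappa_j=e^{kT/2}\,\frac{L_{j-1}(s_j)^2}{L_{j-1}(s_{j-1})^2} .
\]
This recursion contracts over a cycle, because $\kappa_j\kappa_{j+1}=e^{kT}G^{-2}<1$. Since $\omega_0=0$, we obtain $\omega_j\le c\varepsilon$. The same argument applies to $(-\theta_j,-\eta_j)$. Hence $|t_j-s_j|\le c\varepsilon<\Delta$ once $P_0$ is large. The crossing times were arbitrary, so neither of the points $y(s_j\pm\Delta)$ lies on $\V_j$. Thus $y$ is an unconstrained local minimizer, and it solves (\ref{eq:null}).

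\emph{Step 4: Passage to the limit.} Replacing the first phase by a curve from Lemma~\ref{lem:action} shows that its action is at most $c\nu_0^2$. By (\ref{eq:gronwall}), the initial velocities are bounded independently of $K$. A subsequence of the initial states converges as $K\to\infty$, and the limiting solution meets $\V_j$ during $I_j$ for every $j$. It covers a distance at least $c\nu_j$ between two consecutive such meetings. By (\ref{eq:gronwall}), $1+\rho\ge c\nu_j$ throughout $[s_j,s_{j+1}]$. For large $P_0$ this is the stated bound.
\end{IEEEproof}

\subsection{Planar Four-Link Arms}
In absolute link angles $\phi_j$, the tip of a planar four-link arm is at
\[
f=l_1z_1+l_2z_2+l_3z_3+l_4z_4\in\mathbb C,\qquad z_j=e^{i\phi_j},\quad l_j>0 .
\]
The critical points of $f$ are the collinear configurations, so the critical values lie on finitely many circles about the base. The law (\ref{eq:law}) keeps its form under the linear change from joint angles to link angles.

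\begin{theorem}\label{thm:arm}
Consider a planar four-link arm with any link lengths and any inertia matrix, with the tip position as its task. Let $D=kM$ and $b=-\partial U/\partial q$. For every $k\ge0$, $T>0$ and $U$, there is a smooth $T$-periodic motion $x_d$ along a segment of regular values such that the closed loop has a solution with $x\equiv x_d$ and exponentially growing $|\dot q|$. Moreover, one fixed segment serves for all $k$ and $T$ with $kT$ sufficiently small.
\end{theorem}
\begin{IEEEproof}
The inertia matrix is arbitrary, so we may relabel the angles to have $l_1\le l_2\le l_3\le l_4$. Put $r_*=l_1-l_2+l_3+l_4>l_2$. We take $\chi(r)=r$ on the real axis with $r\in[r_0,r_*)$, where $r_0>\max(l_2,r_*-2l_1)$ is close to $r_*$. All these values are regular. By Theorem~\ref{thm:pump}, it suffices to find $B_1,B_2$ for which $G\to\infty$ as $r_1\uparrow r_*$.

\emph{Two circles.} Let $A_i=f^{-1}(r)\cap\{\phi_i=\pi\}$ for $i=1,2$. Consider three links of lengths $l\le l'\le l''$. Modulo rotation, their reach has a unique nondegenerate maximum $l+l'+l''$, and its next critical value is $l'+l''-l$. Between these values each level set is one regular circle. On $A_1$ the links $2,3,4$ have reach $r+l_1$, and on $A_2$ the links $1,3,4$ have reach $r+l_2$. Both values lie in the required range, because $r_*-2l_1<r<r_*$. Hence $A_1$ and $A_2$ are circles, cut out transversally. They are disjoint because $r+l_1+l_2>l_3+l_4$. As $r\uparrow r_*$, the reach on $A_2$ tends to its maximum, so $|A_2|\to0$ by the Morse lemma.

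\emph{Their homology classes.} A path in the $(\phi_1,\phi_2)$-torus lifts to $f^{-1}(r)$, with a fixed elbow orientation for links $3$ and $4$, as long as
\begin{equation}\label{eq:elbow}
l_4-l_3<|r-l_1z_1-l_2z_2|<l_3+l_4 .
\end{equation}
On the circles $\phi_1=0$ and $\phi_2=0$, the middle term is at most $r-l_1+l_2<l_3+l_4$. For $r=r_*$ it has a unique minimum on the torus, at the origin, with value $l_3+l_4-2l_2\ge l_4-l_3$. Fix a small closed disc about the origin. For $r$ near $r_*$, the upper inequality holds on the disc and the lower one holds outside its interior. Divert the two circles along the boundary of the disc. They then lift to two intersecting closed loops on which $(\phi_1,\phi_2)$ has winding numbers $(1,0)$ and $(0,1)$. So $A_1$ and $A_2$ lie in one component $\Sigma$, and their homology classes modulo $2$ are independent.

\emph{The walls.} Disjoint circles in a closed connected surface have connected complement exactly when their classes modulo $2$ are independent. Joining the two sides of $A_2$ in $\Sigma\setminus(A_1\cup A_2)$ therefore gives a smooth simple closed curve $B_2$ that crosses $A_2$ once and misses $A_1$. Put $B_1=A_1$. The class of $B_1$ is nonzero, while $B_1\cdot A_2=0$ and $B_2\cdot A_2=1$ modulo $2$. So $B_1\cup B_2$ has connected complement. Both curves are two-sided, since $\Sigma$ is orientable. By transversality we may choose $\Theta_r$, $r_0\le r<r_*$, to preserve $A_1$ and $A_2$.

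A lift of $A_2$ runs along a chain of type $2$, so $\ell_2(r)\le|A_2|\to0$. Along any path from $\W_0$ to $\W_\nu$ in a chain of type $1$, the angle $\phi_1$ changes by $\pm2\pi\nu$. If $M\ge m_0I$ with $m_0>0$, this gives $\ell_1(r)\ge2\pi\sqrt{m_0}$. Hence $G\to\infty$. For the last assertion, fix any $r_1$ with $G>1$ and take $kT<\log G$.
\end{IEEEproof}

\section{Exact Damping Threshold}\label{sec:exact}
\subsection{Negatively Curved Self-Motion Surfaces}
We now allow any smooth $b$ and $D$ again.

\begin{theorem}\label{thm:exact}
Let $d=2$, and consider a $T$-periodic task motion for which every $\Sigma(t)$ has negative curvature. If $0<\delta<\lambda$, then some solution executing it satisfies $\rho(t)\ge ce^{(\lambda-\delta)t}$. In particular, for $D=kM$, all solutions executing it are bounded if $k>\mathcal P/T$, and some grow exponentially if $k<\mathcal P/T$.
\end{theorem}
\begin{IEEEproof}
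\emph{Step 1: Expanding cones.} Let $Z$ be the closed manifold of pairs $(\xi,t)$ with $t\in\R/T\mathbb Z$ and $\xi\in S\Sigma(t)$. With $\epsilon=1/\rho$ and $ds=\rho\,dt$, equation (\ref{eq:polar}) becomes
\begin{equation}\label{eq:slow}
\xi'=X+\epsilon Y,\qquad t'=\epsilon,\qquad \epsilon'=-\epsilon^2(h+\epsilon\tilde h).
\end{equation}
This is a smooth vector field on $Z\times\R$. Fix a product metric there, and extend $E^u$ independently of $\epsilon$. On $\{\epsilon=0\}$, infinitesimal displacements satisfy $(d\epsilon)'=0$ and $(dt)'=d\epsilon$. Modulo $E^u$, the linearized flow is therefore block triangular, with three diagonal blocks that are bounded for $s\ge0$ by Theorem~\ref{thm:anosov}. Its norm is $O(1+s^2)$, while $E^u$ expands exponentially.

Choose $s_*$ so that the time-$s_*$ map $H$ has, on $\{\epsilon=0\}$ and relative to $E^u\oplus(E^u)^\perp$, the derivative
\[
\begin{pmatrix}H_{11}&H_{12}\\0&H_{22}\end{pmatrix},\qquad |H_{11}|\ge4\max(1,\|H_{22}\|).
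\]
For an integer $j\ge\max(1,\sup\|H_{12}\|)$, let $\mathcal C_j$ be the cone of slope at most $1/j$ about $E^u$. The derivative maps it into the cone of slope $1/(3j)$ and expands its vectors by at least $3/\sqrt2$. For small $\epsilon$, it thus still preserves $\mathcal C_j$ and expands by at least $2$.

Choose $0<\epsilon_j\le1/j$ so small that the following hold for $0\le s\le js_*$ on every solution starting with $0<\epsilon\le\epsilon_j$: this cone property remains valid, and $t$ and $\log\epsilon$ change by at most $1/j$. Call a $C^1$ arc \emph{$j$-admissible} if it has unit length, is tangent to $\mathcal C_j$, and lies in $\{0<\epsilon\le\epsilon_j\}$.

\emph{Step 2: Selecting a subarc.} We claim that for some $j$, every $j$-admissible arc contains a subarc $\gamma'$ with the following property. For some $1\le\nu\le j$, the image $H^\nu\gamma'$ has unit length, and every solution starting on $\gamma'$ satisfies
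\begin{equation}\label{eq:block}
\log\frac{\rho(t^+)}{\rho(t^-)}\ge\int_{t^-}^{t^+}(\sigma-\delta)\,dt,
\end{equation}
where $t^-$ and $t^+$ are its times at $s=0$ and $s=\nu s_*$.

Suppose instead that there is a counterexample $\gamma_j$ for every large $j$, parametrized by arc length on $[0,1]$. The cones shrink to the continuous line field $E^u$. Hence a subsequence converges in $C^1$ to an arc $\gamma$ tangent to $E^u$, lying in $\{\epsilon=0\}$ over a single time $t^*$. By Theorems~\ref{thm:erg} and~\ref{thm:anosov}, there is $\beta\in(0,1)$ such that the averages of $h$ along the orbit of $\gamma(\beta)$ tend to $\sigma(t^*)$.

For $\nu\le j$ with $2^\nu(1-\beta)\ge1$, let $\gamma_j'$ be the subarc that starts at $\gamma_j(\beta)$ and whose image under $H^\nu$ has unit length. Its image under $H^p$ has length at most $2^{p-\nu}$ for $0\le p\le\nu$. So the integrals $\int_0^{\nu s_*}h\,ds$ along any two solutions starting on $\gamma_j'$ differ by at most a constant $c_1$, independent of $\nu$ and $j$. Fix $\nu$ so large that, in addition, $c_1<\nu s_*\delta/4$ and $h_{\nu s_*}(\gamma(\beta))>\sigma(t^*)-\delta/4$.

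For large $j$ in the subsequence, the $s$-average of $h$ then exceeds $\sigma(t^*)-\delta/2$ on every solution starting on $\gamma_j'$. Now $dt=\epsilon\,ds$, the ratio $\epsilon(s)/\epsilon(0)$ tends to $1$ uniformly, and $\dot\rho/\rho=h+\epsilon\tilde h$. So the $t$-average of $\dot\rho/\rho$ exceeds $\sigma(t^*)-3\delta/4$ for large $j$. By upper semicontinuity, $\sigma\le\sigma(t^*)+\delta/4$ on $[t^-,t^+]$ for large $j$. Thus (\ref{eq:block}) holds, a contradiction.

\emph{Step 3: Iteration.} By periodicity, $\int_0^t(\sigma-\delta)\ge(\lambda-\delta)t-c_2$ for some $c_2\ge0$. Start with a unit arc tangent to $E^u$ at $t=0$ and $\rho=e^{c_2}/\epsilon_j$. Apply Step 2 repeatedly, each time to the latest image. Summing (\ref{eq:block}) along the past of any point of an image gives
\[
\rho(t)\ge e^{(\lambda-\delta)t}/\epsilon_j ,
\]
so each image is again $j$-admissible. The selected subarcs pull back to nested compact subsets of the initial arc. The solution through a common point satisfies this bound at the end of every block, and $\log\rho$ changes by at most $1$ within a block. By (\ref{eq:gronwall}), the blocks cover all $t\ge0$. The last assertion follows from Theorem~\ref{thm:upper} and (\ref{eq:P}).
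\end{IEEEproof}

\subsection{Example: A Balanced Arm}
Take four links of unit length, with masses $(m_j)=\frac15(1,2,1,1)$ and central moments of inertia $(\iota_j)=\frac15(1,1,3,5)$. Place the centers of mass on the link axes, at signed distances $(o_j)=(0,-1,-1,0)$ from the proximal joints, so that links $2$ and $3$ carry counterweights. In link angles,
\[
M_{jj}=\iota_j+m_jo_j^2+\sum_{l>j}m_l=1,\qquad
M_{ij}=\Big(m_jo_j+\sum_{l>j}m_l\Big)\cos(\phi_i-\phi_j)=0\quad(i<j).
\]
Thus $M=I$. Every tip position with $0<|x|<2$ is a regular value.

\begin{theorem}\label{thm:curv}
For $0<|x|\le1.9$, the self-motion surfaces of the balanced arm have strictly negative curvature.
\end{theorem}
\begin{IEEEproof}
Write $\phi_{ij}=\phi_i-\phi_j$ and $\Omega=\det JJ^T$, and regard the $z_j$ also as vectors in $\R^2$. The second fundamental form is $(u,v)\mapsto J^T(JJ^T)^{-1}\sum_jz_ju_jv_j$. For an orthonormal tangent basis $u,v$, the Gauss equation gives the curvature
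\[
\mathcal K=\sum_{i<j}z_i^T(JJ^T)^{-1}z_j\,(u_iv_j-u_jv_i)^2 .
\]
The adjugate of $JJ^T$ is $\sum_jz_jz_j^T$. If $\{k,l\}$ is the pair of indices complementary to $\{i,j\}$, then $(u_iv_j-u_jv_i)^2=\Omega^{-1}\sin^2\phi_{kl}$, because $\ker J$ is the orthogonal complement of the row space of $J$. With $p_\nu=\sum_jz_j^\nu$, we obtain
\[
\Omega^2\mathcal K=\sum_{i<j}\Big[2\cos\phi_{ij}+\tfrac12\re(z_iz_j\bar p_2)\Big]\sin^2\phi_{kl}.
\]
Rotating the whole arm is an isometry, so we may assume $z_1z_2z_3z_4=1$. Then $\re(z_iz_j\bar p_2)=\re(z_kz_lp_2)$. Put $R=|p_1|^2=|x|^2$. Taking squared moduli in $z_i+z_j=p_1-z_k-z_l$ gives
\[
2\cos\phi_{ij}=R-2\re\big(\bar p_1(z_k+z_l)\big)+2\cos\phi_{kl}.
\]
The remaining sums are evaluated by
\[
S_{\alpha,\beta}:=\sum_{k,l=1}^4z_k^\alpha z_l^\beta\sin^2\phi_{kl}
=\tfrac14\big(2p_\alpha p_\beta-p_{\alpha+2}p_{\beta-2}-p_{\alpha-2}p_{\beta+2}\big),
\]
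which yields
\begin{align*}
8\Omega^2\mathcal K&=\re\big[4RS_{0,0}-16\bar p_1S_{1,0}+8S_{1,-1}+2p_2S_{1,1}\big]\\
&=2R-2|p_3-p_1p_2|^2+4\re(\bar p_1^2p_2)+\re\big[p_2(p_1^2-\bar p_1p_3)\big].
\end{align*}
By the normalization, $\eta=\sum_{i<j}z_iz_j$ is real. Newton's identities read $p_2=p_1^2-2\eta$ and $p_3=p_1^3-3\eta p_1+3\bar p_1$. Write $\re p_1^2=R\zeta$, where $|\zeta|\le1$. Then
\begin{gather*}
|p_3-p_1p_2|^2=R(9+\eta^2-6\eta\zeta),\qquad \re(\bar p_1^2p_2)=R(R-2\eta\zeta),\\
\re\big[p_2(p_1^2-\bar p_1p_3)\big]=R\big[R(1-R)(2\zeta^2-1)-3R+(5R+4)\eta\zeta-6\eta^2\big].
\end{gather*}
Substituting and then maximizing over $\eta\in\R$ gives
\begin{align*}
8\Omega^2\mathcal K/R&=R^2-16-8\eta^2+(5R+8)\eta\zeta-2R(R-1)\zeta^2\\
&\le R^2-16+\tfrac1{32}(64+144R-39R^2)\zeta^2 .
\end{align*}
The coefficient of $\zeta^2$ is positive for $0\le R\le4$, so the bound is at most $(-7R^2+144R-448)/32$. This expression is increasing on $[0,4]$ and negative at $R=1.9^2$.
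\end{IEEEproof}

Pinning the tip at distance $1$ from the base thus gives an equilateral five-bar linkage whose free motion is an Anosov flow. The next corollary shows that unbounded self-motion also occurs for small tasks far from the singularities.

\begin{corollary}\label{cor:balanced}
For the balanced arm with $D=kM$, consider a smooth $T$-periodic tip motion in $0<|x|\le1.9$ along which $|x|$ is not constant. Then $\mathcal P>0$ for a $T$-periodic choice of $\Sigma(t)$, and $\mathcal P/T$ is the exact critical gain. For $x_d(t)=1-0.9\cos(2\pi t/T)$, exponentially growing solutions exist whenever $kT\le1/2$.
\end{corollary}
\begin{IEEEproof}
For real $r\in(0,2)$, the surface $f^{-1}(r)$ has the isometries $\phi\mapsto(\phi_2,\phi_1,\phi_3,\phi_4)$ and $\phi\mapsto-(\phi_2,\phi_1,\phi_4,\phi_3)$. Their fixed curves $\Gamma_1$ and $\Gamma_2$ are closed geodesics. They meet at a point with $\phi_1=\phi_2=0$, so they lie in one component. We rotate this component and both curves with the tip. By Lemma~\ref{lem:var}, $\sigma^0\ge\max_i\big(-\frac{d}{dt}\log|\Gamma_i|\big)$, and therefore
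\begin{equation}\label{eq:tv}
\mathcal P\ge\frac12\int_0^T\Big|\frac{d}{dt}\log\frac{|\Gamma_1|}{|\Gamma_2|}\Big|\,dt .
\end{equation}
Put $\alpha_0=\arccos(r/4)$ and $\psi_0=\arccos(1-r/2)$.

The curve $\Gamma_1$ consists of the points $(\alpha,\alpha,\beta+\psi,\beta-\psi)$ with $2e^{i\beta}\cos\psi=r-2e^{i\alpha}$ and $|\psi|<\pi/2$. Its line element is $2(d\alpha^2+d\beta^2+d\psi^2)$, and it has four congruent arcs. On one arc, $\alpha$ increases from $0$ to $\alpha_0$, $\psi$ decreases from $\psi_0$ to $0$, and $\beta$ changes by $\pi-\alpha_0$. The difference $\beta-\alpha=\pi+\arg(1-\frac r2e^{-i\alpha})$ has total variation at most $2\arcsin(r/2)$ on this arc. Hence
\[
\sqrt{\alpha_0^2+(\pi-\alpha_0)^2+\psi_0^2}\ \le\ \frac{|\Gamma_1|}{4\sqrt2}\ \le\ \sqrt2\,\alpha_0+2\arcsin(r/2)+\psi_0 .
\]

The curve $\Gamma_2$ consists of the points $(\alpha,-\alpha,\beta,-\beta)$ with $\cos\alpha+\cos\beta=r/2$. This is a convex oval in $|\alpha|+|\beta|<\pi$, because $\cos\frac{\alpha+\beta}2\cos\frac{\alpha-\beta}2$ is log-concave there. It meets the axes at distance $\pi-\psi_0$ from the origin. It also lies in the disc of that radius, since convexity of $y\mapsto\cos\sqrt y$ on $[0,\pi^2]$ gives $\cos\alpha+\cos\beta\le1+\cos\sqrt{\alpha^2+\beta^2}$. Comparing its perimeter with those of the inscribed square and the disc gives
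\[
8(\pi-\psi_0)\le|\Gamma_2|\le2\sqrt2\,\pi(\pi-\psi_0).
\]

At $r=0.1$ these bounds give $|\Gamma_1|<14.73$ and $|\Gamma_2|>22.59$. At $r=1.9$ they give $|\Gamma_1|>15.73$ and $|\Gamma_2|<14.41$. The ratio $|\Gamma_1|/|\Gamma_2|$ thus changes by a factor greater than $1.67>e^{1/2}$, and (\ref{eq:tv}) gives $\mathcal P>1/2$ for the stated $x_d$. Both lengths are real-analytic in $r\in(0,2)$, as lengths of compact regular level curves of analytic maps. Their ratio is therefore constant on no interval, and (\ref{eq:tv}) gives $\mathcal P>0$ in general. Theorems~\ref{thm:exact} and~\ref{thm:curv} complete the proof.
\end{IEEEproof}

\section{Extensions}\label{sec:ext}
\subsection{Higher Redundancy}
Mount $d-2$ further revolute joints at the tip of a planar four-link arm, each turning a body whose center of mass lies on their common axis. In absolute angles the inertia matrix is block diagonal, with a constant block for the new angles. If $U$ does not depend on these angles, they may be held constant, and Theorem~\ref{thm:arm} applies to the other four. Hence Corollary~\ref{cor:one} fails for every $d\ge2$.

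\subsection{Orientation Tasks and Task Hierarchies}
For a task with values in $SE(3)$, let $w=J\dot q$ be the twist, and let $a$ be any task-level feedback, so that $\dot w=a$. Theorem~\ref{thm:upper} and Corollary~\ref{cor:one} hold with the same proofs, provided $w$ and $\dot w$ are bounded and the pose stays in a compact set of regular values. They also cover a hierarchy whose upper tasks are independent and exactly linearized, and whose last level is the torque $b-D\dot q$. One takes $f$ to be the stack of the upper tasks.

\subsection{Resolved Acceleration Control}
Resolved acceleration control with the Moore--Penrose inverse $J^+$ imposes
\[
\ddot q=J^+(a-\dot J\dot q)-(I-J^+J)\big(k\dot q+\partial U/\partial q\big).
\]
This is the closed loop of Section~\ref{sec:law} with $M=I$ and $C=0$ in joint angles. Corollary~\ref{cor:one} and Theorem~\ref{thm:arm} allow any inertia matrix, so the same dichotomy holds for this law, and for every generalized inverse with a constant positive definite weight.

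\section{Conclusions}
Null-space damping guarantees bounded tracking under operational space control, for all robots and all singularity-free task motions, exactly when the degree of redundancy is one. For higher redundancy the gain must depend on the task. A gain above $\mathcal P/T$ always suffices for a periodic task, and this value cannot be lowered on negatively curved self-motion surfaces. The unbounded solutions constructed here start at high self-motion speed, and we make no claim about the measure of their initial conditions. We have not treated the borderline case $\lambda=0$, or exactness of the threshold without the curvature assumption.

\end{document}
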